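# Mirror Inversion and a Proof of Reentrant Localization in the Golden-Mean Dimer Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dimerized chain with a staggered Aubry–André potential is the standard example of reentrant localization, but the evidence for its recovered states has been numerical. We prove the effect at the original golden-mean frequency for every hopping ratio $3\le t_2/t_1\le3.11$. The whole spectrum is Anderson localized at modulation $\lambda=2t_2/3$. Absolutely continuous spectrum returns in a window of stronger modulation and is absent again above $\lambda_H=2\sqrt{t_1t_2}$. Recovery follows from an exact obstruction that holds at every irrational frequency: below $\lambda_H$, the order of even and odd mirror levels cannot be inverted without producing extended states. Two half-line Green functions at a single complex energy detect the inversion. The same obstruction shows that the ceiling $\lambda_H$ is sharp.

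---

A strong enough inhomogeneous potential confines a quantum particle [1]. In the Aubry–André chain, all states localize at one value of the modulation and stay localized beyond it [2,3]. Roy et al. found numerically that dimerized hopping and a staggered modulation change this sequence: part of the spectrum becomes extended again after complete localization [4,5]. Similar behavior has been reported in other chains [6] and observed in photonic quasicrystals [7].

Two recent approaches address the origin of this recovery. For the chain of Roy et al., Chang et al. [8] derived a three-branch law for the complexified Lyapunov exponent and an upper bound $\lambda_H$ on recovery. They described reentrance as crossings between a spectral edge and an auxiliary resonance, and located those crossings numerically. Yildiz and Tanatar [9], building on an orbital cancellation found by Wang et al. [10], proved reentrance of the Lyapunov exponent in a different chain. There the control parameter also increases a uniform sublattice detuning, and the proof needs an unquantified small parameter that separates the energy scales. The original chain has neither feature. To our knowledge, it has remained unproved that this chain is reentrant at infinite length, and unknown whether recovery can approach $\lambda_H$.

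We answer both questions affirmatively. The central step is an exact criterion that converts a reversed order of mirror levels into extended states. We combine it with a proof of complete localization at weaker modulation and with an explicit enclosure of two continued fractions. Full proofs are given in the Supplemental Material (SM) below.

*Model and reentrant sequence.—* The Hamiltonian is
$$
(H_\theta\psi)_n=\tau_n\psi_{n+1}+\tau_{n-1}\psi_{n-1}+u_n\psi_n, \tag{1}
$$
with $\tau_n=t_1$ for even $n$ and $\tau_n=t_2$ for odd $n$. Sites $2m-1$ and $2m$ form dimer $m$ and carry the potentials
$$
u_{2m-1}=\lambda\cos(\theta_m-\kappa),\qquad u_{2m}=\lambda\cos(\theta_m+\kappa),\qquad \theta_m=\theta+2\pi m\omega. \tag{2}
$$
We write $c=\cos\kappa$, $s=\sin\kappa$ and $r=t_2/t_1$. This is the hopping model of Ref. [8], with relative phase $\delta=2\pi\omega-2\kappa$. The *golden-mean chain* has $\omega=\sqrt5-2$ and $\kappa=\pi\omega/2$. Its potential is $(-1)^n\lambda\cos(2\pi\beta n+\text{const})$ with $\beta=(\sqrt5-1)/2$, as in Ref. [4].

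The transfer matrix across a dimer is $T/(t_1t_2)$, where
$$
T(\theta)=\begin{pmatrix}P&-t_1X_+\\ t_1X_-&-t_1^2\end{pmatrix},\qquad X_\pm=E-\lambda\cos(\theta\pm\kappa),\qquad P=X_+X_--t_2^2. \tag{3}
$$
Let $L(E,h)$ be the Lyapunov exponent of $T/(t_1t_2)$ at complex phase $\theta+ih$. For irrational $\omega$, it is even, convex and piecewise linear in $h$, with integer slopes [11]. At large $|h|$ it equals $C+2|h|$, where [8]
$$
C=2\log(\lambda/\lambda_H),\qquad \lambda_H=2\sqrt{t_1t_2}. \tag{4}
$$
An energy in the spectrum $\Sigma$ is *supercritical* if $L(E,0)>0$. It is *subcritical*, or extended, if $L(E,h)$ vanishes for all small $h$.

Our main result is that the golden-mean chain with any $3\le r\le3.11$ passes through the following regimes.

1. For small $\lambda>0$, the whole spectrum is subcritical.
2. At $\lambda=2t_2/3$, the whole spectrum is supercritical. For almost every $\theta$, there is a complete set of exponentially decaying eigenfunctions.
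3. For all $\lambda$ in some open subinterval of $(2t_2/3,\lambda_H)$, a part of the spectrum with positive integrated-density-of-states (IDS) weight is subcritical. It carries absolutely continuous spectrum for every $\theta$.
4. For $\lambda>\lambda_H$, the whole spectrum is supercritical.

The first regime follows from continuity (SM Sec. S1). The last follows from the known bound $L\ge C$ [8]. The second and third are the new statements.

*Mirror inversion as the origin of recovery.—* At $\theta=0$ and $\theta=\pi$, the chain is symmetric under $n\mapsto-1-n$. Its even and odd sectors are half-line chains with an extra potential $\pm t_2$ on site $0$. Let $H_\theta^{\ge n}$ be the restriction of $H_\theta$ to sites $n,n+1,\dots$. For $\operatorname{Im}z>0$, define $d_n=1/\langle n|(z-H_\theta^{\ge n})^{-1}|n\rangle$. Then
$$
d_n=z-u_n-\frac{\tau_n^2}{d_{n+1}},\qquad \operatorname{Im}d_n\ge\operatorname{Im}z. \tag{5}
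$$
The phase shift between the two sectors is
$$
\Phi_\theta(z)=\arg\frac{d_0-t_2}{d_0+t_2}\in(0,\pi). \tag{6}
$$
We call the chain *inverted* if
$$
\Phi_0(z)<\Phi_\pi(z)\quad\text{for some }z\text{ with }\operatorname{Re}z>0,\ \operatorname{Im}z>0. \tag{7}
$$

The recovery criterion is as follows. Fix $t_2$, $\kappa$ and any irrational $\omega$. Consider a continuous path in the $(t_1,\lambda)$ plane, with $\lambda>0$, that starts from decoupled dimers satisfying
$$
t_1=0,\qquad c\lambda<t_2,\qquad s^2\lambda<ct_2, \tag{8}
$$
and has $t_1>0$ thereafter. **If the path ends at an inverted chain, then at some point of it with $t_1>0$ there is a spectral energy $E_*$ with**
$$
L(E_*,h)=\max\{0,\ C+2|h|\}. \tag{9}
$$
If that point lies below $\lambda_H$, then $E_*$ is subcritical, with the widest plateau that Eq. (4) allows.

The reason is visible on a ring of $q$ dimers. The trace of its transfer matrix depends on the phase only through $\cos q\theta$ and $\cos2q\theta$. While the first harmonic dominates, neighboring even and odd levels cannot meet. To exchange them, the first harmonic must become comparable to the second. But the second has amplitude $2e^{qC}$, which is exponentially small below $\lambda_H$. Both harmonics are then negligible, and the level delocalizes. SM Sec. S2 turns this picture into a proof.

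The harmonic expansion and the parity decomposition come from work on the Harper equation [13–16]. Stability of the slope-one branch is the "type I" property of Ge, Jitomirskaya and You [17]. The relation between slopes and gap collapse is studied in Ref. [18]. The step added here is to deduce extended states from the local inequality (7).

In the notation of Ref. [8], Eq. (9) means that the middle branch has intercept $B=C/2$. The two leading dual exponents then coincide. The recovery forced by inversion is thus located where the dual mode used in that work ceases to be isolated.

*Complete localization at intermediate modulation.—* From now on we take the golden-mean chain and set $t_2=3$. At $\lambda=2$, for every $0<t_1\le1$ and every $E\in\Sigma$, we prove
$$
L(E,h)=L(E,0)+|h|\quad(|h|\le\log3),\qquad L(E,0)>\log(r/3)\ge0. \tag{10}
$$
The argument uses the phase advance of about $85^\circ$ between neighboring dimers twice (SM Sec. S3). First, hopping and modulation nearly add in quadrature, which keeps the spectrum in $|E|\ge0.83$. Second, at a suitable complex phase, two adjacent dimers cannot both be close to resonance. The weak bonds can therefore be switched on without changing the slope of $L$.

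Since this slope is one, a theorem of Han and Schlag [19] gives Anderson localization at the fixed golden-mean frequency. This establishes regime 2 for all $r\ge3$.

*Recovery and sharpness of the ceiling.—* Take
$$
\lambda=3.4,\qquad 0.928\le t_1^2\le1,\qquad z=0.06+0.01i. \tag{11}
$$
The recursion (5) maps discs to discs. Starting only from $\operatorname{Im}d_{25}\ge0.01$, it confines the $d_n$ of the infinite chain to the discs in Table I (SM Sec. S4).

**Table I.** Discs containing $d_n$ for all parameters in Eq. (11). The entries are exact decimals.

| $n$ | center, $\theta=0$ | radius | center, $\theta=\pi$ | radius |
|---|---|---|---|---|
| 22 | $1.677+6.372i$ | 6.361 | $-1.536+6.926i$ | 6.915 |
| 20 | $3.404+4.108i$ | 4.091 | $-3.215+3.296i$ | 3.282 |
| 18 | $-0.681+1.380i$ | 1.371 | $0.891+0.900i$ | 0.895 |
| 16 | $-3.253+0.266i$ | 0.257 | $3.419+0.220i$ | 0.213 |
| 14 | $0.068+0.169i$ | 0.178 | $0.269+0.205i$ | 0.217 |
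| 12 | $3.427+0.030i$ | 0.022 | $-3.272+0.029i$ | 0.022 |
| 10 | $2.007+0.172i$ | 0.165 | $-1.116+0.080i$ | 0.091 |
| 8 | $-3.199+0.018i$ | 0.013 | $3.368+0.015i$ | 0.010 |
| 6 | $-3.314+0.253i$ | 0.221 | $15.25+5.59i$ | 2.62 |
| 4 | $3.193+0.019i$ | 0.016 | $-2.889+0.042i$ | 0.029 |
| 2 | $-5.41+1.18i$ | 0.87 | $-4.39+0.73i$ | 0.55 |
| 0 | $-4.95+3.67i$ | 2.72 | $2.961+0.036i$ | 0.030 |

The last row gives $|d_0|>3.4$ at $\theta=0$ and $|d_0|<2.992$ at $\theta=\pi$. The angle (6) is acute for $|d_0|>3$ and obtuse for $|d_0|<3$. Hence
$$
\Phi_0(z)<\pi/2<\Phi_\pi(z), \tag{12}
$$
and every chain in Eq. (11) is inverted.

Now fix $3\le r\le3.11$. Raise $t_1$ from $0$ to $3/r$ at $\lambda=2$, and then raise $\lambda$ to $3.4$. This path starts in the region (8) and ends in the region (11), so Eq. (9) holds somewhere on it. Equation (10) excludes the first leg, because the profile (9) has no segment of slope one. Therefore Eq. (9) holds at a modulation
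$$
2<\lambda_*\le3.4<6/\sqrt r=\lambda_H. \tag{13}
$$
Subcriticality persists at nearby spectral energies and modulations, and it produces absolutely continuous spectrum (SM Sec. S1). This establishes regime 3. The same continuity preserves the four Lyapunov regimes under small changes of the irrational frequency and the relative phase, and under weak onsite staggering.

A different path shows that the ceiling cannot be lowered by any constant factor. Fix $0<\varepsilon\le0.01$. Raise $t_1$ from $0$ at $\lambda=2$ until $\lambda=(1-\varepsilon)\lambda_H$. Then follow this curve, $t_1=\lambda^2/[12(1-\varepsilon)^2]$, up to $\lambda=3.4$. The endpoint has $0.928<t_1^2<1$ and is inverted, while the first leg is again excluded. Thus, for every such $\varepsilon$, some ratio $r\ge3$ gives complete localization at $2t_2/3$ and absolutely continuous spectrum at the larger modulation $(1-\varepsilon)\lambda_H$.

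*Conclusion.—* The golden-mean dimer chain is reentrant at infinite length, and its recovered states can occur arbitrarily close to $\lambda_H$. Recovery is forced by an inversion of mirror levels that is visible in the first few dimers next to a mirror point. The criterion holds for every irrational frequency, but our localization estimate requires $r\ge3$. We therefore do not settle the often simulated ratio $r=2.2$ or the onsite-staggered family of Ref. [8]. The proof also leaves the endpoints of the window and the size of the recovered fraction undetermined.

---

## Supplemental Material

### S1. Cocycle facts and spectral type

We call $T$ *dominated at height $h$* if the cocycle $T(\theta+ih)$, over the rotation by $2\pi\omega$, has a continuous invariant splitting into two lines, one growing uniformly exponentially faster than the other. Choose a continuous nonzero vector $U(\theta)$ on the fast line and write
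$$
T(\theta+ih)U(\theta)=\mu(\theta)U(\theta+2\pi\omega).
$$
The *index* is the number of clockwise turns of $\mu$ around zero as $\theta$ runs over $[0,2\pi]$. We use four known facts.

- **(a)** $L$ is jointly continuous in the frequency and the analytic cocycle at irrational frequencies [12].
- **(b)** For irrational $\omega$ and $t_1>0$, $T$ is dominated at height $h$ exactly when $L(E,\cdot)$ is positive and affine near $h$. The slope then equals the index [11].
- **(c)** Domination and the index are stable under small changes of $T$ and $\omega$. This follows from the invariant-cone characterization, and includes rational $\omega$ and singular $T$ [12].
- **(d)** For $t_1>0$, $T$ is dominated at height $h$ exactly when $H_{\theta+ih}\psi=E\psi$ has no nonzero bounded solution for any real $\theta$. At $h=0$, this is equivalent to $E\notin\Sigma$ [20,21].

In terms of $x=\lambda\cos\theta$,
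$$
P=x^2-2cEx+E^2-s^2\lambda^2-t_2^2. \tag{S1}
$$
At $t_1=0$ we have $T=\operatorname{diag}(P,0)$. This is dominated at height $h>0$ whenever $P$ has no root on the ellipse $x=\lambda\cos(\theta+ih)$. The index is the number of roots inside that ellipse.

*Persistence of subcriticality.* Suppose that $E\in\Sigma$ and $L(E,h_0)<h_0$ for some $h_0>0$. Since $L\ge0$ is convex with integer slopes, it is constant near $h=0$. By (b) and (d), the constant is zero, so $E$ is subcritical.

The condition $L(E,h_0)<h_0$ is open by (a). If $E_*$ is subcritical, there is therefore an open interval $I\ni E_*$ whose spectral energies are subcritical for all nearby parameters. Strong resolvent continuity ensures that $I$ still meets the spectrum, so $I$ has positive IDS weight.

At $\lambda=0$, $L(E,1)$ vanishes on $\Sigma$. The same test and compactness give regime 1. Positivity of $L(E,0)$ on the whole spectrum is likewise stable by (a).

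*Absolutely continuous spectrum.* Avila proved that an analytic $SL(2,\mathbb R)$ cocycle with Diophantine rotation vector is analytically conjugate to a constant rotation if its Lyapunov exponent vanishes on a complex strip [22]. The rotation vector consists of $\omega$ and the fibered rotation number. The latter is a nonconstant affine function of the IDS [23].

Since $\sqrt5-2$ is Diophantine, the theorem applies for almost every IDS label in $I$. Hence the set $\mathcal B\subset I$ of energies with uniformly bounded transfer products carries the full IDS weight of $I$.

On a set where all solutions are bounded, the spectral measure of $H_\theta$ is purely absolutely continuous, with almost everywhere positive density [24]. Averaging over $\theta$ shows that $\mathcal B$ has positive Lebesgue measure. Thus every $H_\theta$ has absolutely continuous spectrum in $I$.

### S2. Proof of the recovery criterion

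*Rings and parity sectors.* Choose reduced fractions $p/q\to\omega$ with $q$ even, for example with $q$ a power of two. Let $\mathcal H_\theta$ be the ring of $2q$ sites with frequency $p/q$ and antiperiodic boundary conditions.

The determinant $\det(E-\mathcal H_\theta)$ is even in $\theta$ by reflection and $2\pi/q$-periodic by translation. Its highest Fourier term is $(\lambda/2)^{2q}e^{2iq\theta}$. Therefore
$$
\det(E-\mathcal H_\theta)=\Pi_E(\cos q\theta), \tag{S2}
$$
where, for real $E$, $\Pi_E(Y)$ is a real quadratic with leading coefficient $4(\lambda/2)^{2q}>0$.

At $\theta=0$, let $J$ be the open chain on sites $0,\dots,N$, with $N=q-1$. The even and odd sectors of the ring are
$$
J_\pm=J\pm t_2\bigl(|0\rangle\langle0|-|N\rangle\langle N|\bigr).
$$
Since $p$ is odd, $u_{N-n}=-u_n$. The map $\psi_n\mapsto(-1)^n\psi_{N-n}$ therefore conjugates each $J_\pm$ to its negative.

Denote the upper halves of the two spectra by $E_1^\pm\le\dots\le E_{q/2}^\pm$. They vary continuously along the path. For $t_1>0$ each $J_\pm$ has simple spectrum, so these levels are positive and strictly ordered. The difference $J_+-J_-$ has only one positive eigenvalue, which gives
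$$
E_j^+\le E_{j+1}^-. \tag{S3}
$$

*Order at the endpoint.* Define
$$
F_q(z)=\frac{\det(z-J_+)}{\det(z-J_-)}=\prod_j\frac{z^2-(E_j^+)^2}{z^2-(E_j^-)^2}.
$$
Take $z$ as in Eq. (7), so that $\operatorname{Im}z^2>0$. Suppose that $E_j^+>E_j^-$ for every $j$. The argument of factor $j$ is then the angle subtended at $z^2$ by the interval $[(E_j^-)^2,(E_j^+)^2]$. These intervals do not overlap, by Eq. (S3). The total angle lies in $(0,\pi)$, so $\operatorname{Im}F_q(z)>0$.

On the other hand, with $G=(z-J)^{-1}$,
$$
F_q=\frac{(1-t_2G_{00})(1+t_2G_{NN})+t_2^2G_{0N}^2}{(1+t_2G_{00})(1-t_2G_{NN})+t_2^2G_{0N}^2}.
$$
Approximate the resolvent by polynomials in $J$, uniformly in $q$. This shows that $G_{0N}\to0$ and that $G_{00}$ tends to $1/d_0$ at $\theta=0$. Since $u_{N-n}=-u_n$, it also shows that $G_{NN}$ tends to $1/d_0$ at $\theta=\pi$.

Thus $F_q(z)$ has a nonzero limit with argument $\Phi_0-\Phi_\pi\in(-\pi,0)$. For all large $q$, there must be a label $j$ with
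$$
E_j^+\le E_j^-\quad\text{at the endpoint.} \tag{S4}
$$

*Order at the start.* At $t_1=0$, a dimer with $x=\lambda\cos\theta_m$ has levels
$$
\epsilon_\pm(x)=cx\pm\sqrt{t_2^2+s^2(\lambda^2-x^2)}.
$$
By Eq. (8), $\epsilon_-<0<\epsilon_+$, and both functions have positive derivative on $[-\lambda,\lambda]$.

The values $x_m=\lambda\cos\theta_m$ for $m=0,\dots,q/2$ are distinct, with $x_0=\lambda$ and $x_{q/2}=-\lambda$. Both sectors contain the levels $\epsilon_+(x_m)$ with $0<m<q/2$. The remaining positive level is $\epsilon_+(\lambda)$ for $J_+$ and $\epsilon_+(-\lambda)$ for $J_-$. Hence $E_j^+>E_j^-$ for all $j$ at the start. The pair in Eq. (S4) must therefore meet at some point with $t_1>0$.

*A meeting requires a double root.* Follow the energy $E=E_j^-$ along the path. It is an eigenvalue of $\mathcal H_0$, so
$$
\Pi_E(Y)=4(\lambda/2)^{2q}(Y-1)(Y-Y_j), \tag{S5}
$$
with $Y_j$ real and continuous.

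At the start, $0<E<t_2+c\lambda$, and the value of $P$ at $x=\lambda$ is $(E-c\lambda)^2-t_2^2<0$. Thus $P$ has a root $x=\lambda\cosh\gamma$ with $\gamma>0$. The determinant of the decoupled ring vanishes at $\theta=i\gamma$, which gives $Y_j=\cosh q\gamma>1$.

At the meeting point, $E$ is a double eigenvalue of $\mathcal H_0$. For small real $\theta$,
$$
\det(E-\mathcal H_\theta)=R(\theta)[E-e_1(\theta)][E-e_2(\theta)],
$$
where $e_1$ and $e_2$ are the two real eigenvalues near $E$. We have $R(0)>0$, because the remaining eigenvalues of the two sectors pair up on the same side of $E$.

The sum $e_1+e_2$ is analytic and even in $\theta$. Hence
$$
(E-e_1)(E-e_2)\le\tfrac14(2E-e_1-e_2)^2=O(\theta^4).
$$
By Eq. (S5), the $\theta^2$ coefficient of the determinant is a positive multiple of $Y_j-1$. So $Y_j\le1$ at the meeting point. By continuity, $Y_j=1$ somewhere on the path, and there $\Pi_E$ has a double root at $Y=1$.

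*Infinite-length limit.* Along a subsequence of $q$, these points of the path converge, and their energies converge to some $E_*$. Suppose that the limiting cocycle were dominated at some height $h>0$ with index $w\le1$. By (c), the approximating cocycles would be dominated with the same index.

For an approximant, the product of $T$ over one period has leading eigenvalue $\Lambda=\prod_m\mu(\theta_m)$ and determinant $(t_1t_2)^{2q}$. In particular, $|\Lambda|>(t_1t_2)^q$. The antiperiodic determinant equals the trace of this product plus $2(t_1t_2)^q$, so
$$
\Pi_E\bigl(\cos q(\theta+ih)\bigr)=\Lambda\bigl[1+(t_1t_2)^q/\Lambda\bigr]^2. \tag{S6}
$$
The right side makes $qw$ clockwise turns around zero. Meanwhile, $\cos q(\theta+ih)$ makes $q$ clockwise turns around an ellipse enclosing $[-1,1]$. Thus $\Pi_E$ has exactly $w\le1$ roots inside the ellipse, which contradicts its double root at $1$.

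The limit point cannot be the start of the path. There $P=(E_*-\epsilon_+)(E_*-\epsilon_-)$ has at most one root in $[-\lambda,\lambda]$, counted with multiplicity. A small $h$ would then give domination with $w\le1$.

So $t_1>0$ at the limit point. By (b), every linear piece of $L(E_*,h)$ with $h>0$ and $L>0$ has slope two. Together with $L\ge0$ and the asymptote $C+2|h|$, this is Eq. (9). Finally, that profile is not both positive and affine near $h=0$, so $E_*\in\Sigma$ by (b) and (d). ∎

### S3. Proof of complete localization

Here $t_2=3$, $\lambda=2$ and $0\le t_1\le1$. We put $\alpha=\pi\omega=2\kappa$, so that
$$
\alpha=42.492\ldots^\circ,\qquad c=0.93203\ldots,\qquad s^2=0.13131\ldots,\qquad 0<\cos\alpha-\sin\alpha<0.062.
$$

*Location of the spectrum.* Use the symmetric and antisymmetric orbital of each dimer. The diagonal blocks of $H_\theta$ are $3+K_+$ and $-3+K_-$, where
$$
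K_\pm=\pm\tfrac{t_1}{2}(S+S^{-1})+2c\cos\theta_m,\qquad (S\psi)_m=\psi_{m+1}.
$$
These two Harper operators are unitarily equivalent. We need a norm bound of the type studied in Ref. [25], and derive it directly. With $Z=\frac{t_1}{2}(S-S^{-1})+2c\sin\theta_m$, multiplication gives
$$
K_+^2+Z^\dagger Z=t_1^2+4c^2+2ct_1(\cos\alpha-\sin\alpha)W.
$$
Here $W$ is the symmetric hopping operator with $W_{m,m+1}=\cos(\theta_m+\alpha)$. Since $\|W\|\le2$,
$$
\|K_\pm\|^2\le1+4c^2+0.248c<2.17^2.
$$
Let $\Gamma$ equal $+1$ on the symmetric orbitals and $-1$ on the antisymmetric ones. Then $\frac12(\Gamma H_\theta+H_\theta\Gamma)=(3+K_+)\oplus(3-K_-)\ge0.83$. Together with $\|H_\theta\|\le6$, this gives
$$
0.83\le|E|\le6\qquad(E\in\Sigma). \tag{S7}
$$
The map $\psi_n\mapsto(-1)^n\psi_n$ conjugates $H_{\theta+\pi}$ to $-H_\theta$, so it suffices to treat $E>0$.

*One dimer at complex phase.* Choose $h$ and three auxiliary constants as follows, with $a=2\cosh h$ and $b=2\sinh h$.

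| energies | $e^h$ | $a$ | $b$ | $\ell$ | $k$ | $v$ |
|---|---|---|---|---|---|---|
| $0.83\le E\le3$ | 3 | $10/3$ | $8/3$ | 0.72 | 3.94 | 0.934 |
| $3\le E\le6$ | 4 | $17/4$ | $15/4$ | 0.96 | 6 | 1.847 |

In both rows,
$$
\bigl||E\pm3|-ca\bigr|\ge\ell,\qquad c^2b^2-ca\ell\ge k,\qquad s^2b^2\le v. \tag{S8}
$$

Let $M$ be the block of $H-E$ on a dimer with phase $\theta+ih$, and let $\sigma$ be its smallest singular value. Let $\phi\in[0,\pi/2]$ be the distance from $\theta$ to $\pi\mathbb Z$. In the orbital basis, $M$ has diagonal entries
$$
\zeta_\pm=c(a\cos\theta-ib\sin\theta)-E\pm3.
$$
Its off-diagonal entries have squared modulus $s^2(b^2+4\sin^2\phi)\le v+0.526\sin^2\phi$.

By Eq. (S8), $|\operatorname{Re}\zeta_\pm|\ge\ell-ca(1-\cos\phi)$. This implies
$$
(\operatorname{Re}\zeta_\pm)^2\ge\ell^2-ca\ell\sin^2\phi.
$$
Indeed, if the first lower bound is nonnegative, its square exceeds the second by $ca(ca-\ell)(1-\cos\phi)^2\ge0$. If the first is negative, so is the second. Adding the squared imaginary part gives
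$$
|\zeta_\pm|\ge y:=\sqrt{\ell^2+k\sin^2\phi},\qquad y<3.
$$

Multiply the rows of $M$ by phases that make its diagonal positive, and take the Hermitian part. This bounds $\sigma$ below by the lowest eigenvalue of the real symmetric matrix with diagonal $|\zeta_\pm|$ and the same off-diagonal modulus as $M$. That eigenvalue increases with each diagonal entry. Since $|\zeta_+|+|\zeta_-|\ge6$, we can lower the entries to a pair with sum $6$, each at least $y$. Hence
$$
\sigma\ge f(\phi):=3-\sqrt{(3-y)^2+v+0.526\sin^2\phi}. \tag{S9}
$$
The function $f$ is increasing, because $k(3-y)/y>0.8>0.526$ throughout. For both rows of constants, substitution gives
$$
f(0)>0.52,\qquad f(15^\circ)>0.66,\qquad f(28^\circ)>0.90,\qquad f(42.49^\circ)>1.16.
$$

There is a second bound. In the site basis, the imaginary part of $M$ is diagonal, with entries $-b\sin(\theta\mp\kappa)$. It is definite for $\phi>\kappa$, so
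$$
\sigma\ge\tfrac83\sin(\phi-\kappa). \tag{S10}
$$

*Adjacent dimers.* Let $\phi\le\phi'$ be the angles of two neighboring dimers, with singular values $\sigma$ and $\sigma'$. The triangle inequality gives $\phi+\phi'\ge2\alpha>84.98^\circ$. There are three cases.

- If $\phi\le15^\circ$, then $\phi'>69.98^\circ$. Equations (S9) and (S10) give $\sigma\sigma'>0.52\times2$.
- If $15^\circ\le\phi\le28^\circ$, then $\phi'>56.98^\circ$. The same equations give $\sigma\sigma'>0.66\times1.55$.
- If $\phi\ge28^\circ$, we use $\phi'>42.49^\circ$. Equation (S9) gives $\sigma\sigma'>0.90\times1.16$.

In every case, $\sigma\sigma'>1.02$.

Write $H_{\theta+ih}-E=\mathcal M+\mathcal V$, where $\mathcal M$ contains the dimer blocks and $\mathcal V$ the weak bonds. Let $\mathcal S$ multiply dimer $m$ by $\sqrt{\sigma_m}$. The weak bonds are disjoint, so
$$
\|\mathcal S\mathcal M^{-1}\mathcal S\|\le1,\qquad 
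\|\mathcal S^{-1}\mathcal V\mathcal S^{-1}\|=\sup_m\frac{t_1}{\sqrt{\sigma_m\sigma_{m+1}}}<1.
$$
A Neumann series inverts $H_{\theta+ih}-E$. There is then no nonzero bounded solution, since its truncations would form a Weyl sequence. By (d) and the statement after Eq. (S1), $T$ is dominated at height $h$ for all $0\le t_1\le1$.

By (c), the index can be computed at $t_1=0$. At $x=\pm a$, we have $P=(E\mp ca)^2+s^2b^2-9$. In both energy ranges, this is negative at $x=a$ and positive at $x=-a$. The real quadratic $P$ therefore has exactly one root inside the ellipse, and the index is one.

For $t_1>0$, the slope of $L$ at $h$ is thus one. Convexity and the asymptote give $L(E,h)>C+2h$, and consequently
$$
L(E,0)\ge L(E,h)-h>C+\log3=\log(r/3).
$$
For $E\in\Sigma$, a positive $L$ cannot be flat near zero. Its slope is therefore one on all of $(0,h)$. This proves Eq. (10).

*Eigenfunctions.* We use the following case of Theorem 1.4 in Ref. [19]. Consider a $2\times2$ block Jacobi operator with constant real invertible hopping $\mathsf B$, Diophantine frequency, and an analytic Hermitian potential $\mathsf V(x)$ on $\mathbb R/\mathbb Z$ of period $1/2$. Suppose that one orthogonal matrix conjugates $\mathsf B$ to $\mathsf B^{\mathsf T}$ and $\mathsf V(x)$ to $\mathsf V(-x)^{\mathsf T}$. Then, for almost every $x$, Anderson localization holds on the part of the spectrum where the two largest Lyapunov exponents are positive and their sum has acceleration at most $3$. Acceleration here means the right derivative at zero with respect to $2\pi\operatorname{Im}x$.

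Take frequency $\omega/4$ and
$$
\mathsf B=\begin{pmatrix}0&t_1\\t_2&0\end{pmatrix},\qquad \mathsf V(x)=\lambda\cos(4\pi x)\,\mathbb 1.
$$
Exchanging the two components provides the required symmetry. The block operator is the direct sum of $H_\theta$ and a translate of $H_{\theta+\alpha}$, with $\theta=4\pi x-\kappa$. Its two largest exponents both equal $\frac12L(E,4\pi\operatorname{Im}x)$. By Eq. (10), they are positive on the whole spectrum and their sum has acceleration $2$. The theorem applies, and regime 2 follows. ∎

### S4. Verification of the inversion

Let $D(w,\rho)$ be the closed disc with center $w$ and radius $\rho$. If $|w|>\rho$, its image under $d\mapsto-1/d$ is
$$
D\!\left(\frac{-\bar w}{|w|^2-\rho^2},\ \frac{\rho}{|w|^2-\rho^2}\right). \tag{S11}
$$
The bound $\operatorname{Im}d_{25}\ge0.01$ gives $-1/d_{25}\in D(50i,50)$. This disc is convex and contains zero, so it also contains $-t_1^2/d_{25}$. The starting enclosure is therefore
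$$
d_{24}\in D(z-u_{24}+50i,\ 50).
$$

For even $n$, Eq. (5) reads
$$
d_{n+1}=z-u_{n+1}-9/d_{n+2},\qquad d_n=z-u_n-t_1^2/d_{n+1}.
$$
Starting from the disc for $d_{n+2}$, two applications of Eq. (S11) give a disc $D(g_n,\eta_n)$ containing $-1/d_{n+1}$. The condition $|w|>\rho$ holds at each application. The disc $D(w_n,\rho_n)$ in Table I then contains $d_n$, provided that
$$
|z-u_n+t_1^2g_n-w_n|+t_1^2\eta_n\le\rho_n. \tag{S12}
$$
The left side is convex in $t_1^2$. It is enough to check the two values $0.928$ and $1$.

Table II lists the quantities in these checks. Each step restarts from an exact disc of Table I, so rounding errors do not accumulate. Equation (S12) holds in every row, at both endpoints, with a margin greater than $10^{-4}$.

**Table II.** Potentials and intermediate discs, rounded. The potentials $u_n=3.4\cos[(n+\frac12)\alpha]$ are those for $\theta=0$, with $u_{24}=2.64453$. They change sign for $\theta=\pi$.

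| $n$ | $u_n$ | $u_{n+1}$ | $g_n$, $\theta=0$ | $\eta_n$ | $g_n$, $\theta=\pi$ | $\eta_n$ |
|---|---|---|---|---|---|---|
| 22 | $-1.89755$ | $0.50652$ | $-0.2803+6.3618i$ | 6.3594 | $0.3016+6.9159i$ | 6.9132 |
| 20 | $-2.97632$ | $-3.30490$ | $0.3684+4.0975i$ | 4.0884 | $-0.2990+3.2860i$ | 3.2795 |
| 18 | $1.37714$ | $-1.08438$ | $0.6381+1.3747i$ | 1.3647 | $-0.5488+0.8951i$ | 0.8882 |
| 16 | $3.21711$ | $3.11530$ | $-0.0959+0.2569i$ | 0.2552 | $0.1427+0.2115i$ | 0.2101 |
| 14 | $-0.81462$ | $1.62910$ | $-0.8312+0.1641i$ | 0.1518 | $1.0547+0.2007i$ | 0.1834 |
| 12 | $-3.35955$ | $-2.83045$ | $0.0078+0.0196i$ | 0.0207 | $0.0275+0.0194i$ | 0.0206 |
| 10 | $0.22720$ | $-2.12401$ | $2.2526+0.1681i$ | 0.0859 | $-1.4540+0.0728i$ | 0.0392 |
| 8 | $3.39927$ | $2.45906$ | $0.1453+0.0083i$ | 0.0078 | $-0.0945+0.0053i$ | 0.0059 |
| 6 | $0.36717$ | $2.55398$ | $-3.1149+0.2519i$ | 0.1115 | $15.299+5.757i$ | 2.085 |
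| 4 | $-3.33507$ | $-2.01250$ | $-0.2089+0.0095i$ | 0.0079 | $0.4000+0.0331i$ | 0.0148 |
| 2 | $-0.95031$ | $-2.90586$ | $-6.634+1.206i$ | 0.636 | $-3.6129+0.7424i$ | 0.4199 |
| 0 | $3.16891$ | $1.50440$ | $-1.865+3.705i$ | 2.657 | $-0.2773+0.0268i$ | 0.0196 |

For example, in the last row at $\theta=\pi$, the left side of Eq. (S12) is below $0.0292$ at both endpoints, while $\rho_0=0.030$. Induction from $n=22$ down to $n=0$ establishes Table I, and hence Eq. (12). ∎
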